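\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\renewcommand{\d}{\mathrm d}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\kB}{k_{\rm B}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Wl}{W_{\rm lin}}

\begin{document}
\title{Predictive feedback attains the maximum power of active information engines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest work that feedback can extract from a harmonically trapped particle in an active bath when its position is read periodically and with error. The optimization covers all protocols, including nonlinear ones that use the whole measurement record, and the active noise need not be Gaussian or Markovian. For Gaussian noise the optimum follows in closed form from the spectrum of the record. For exponential correlations it is attained by an explicit rule that stores a single number. This rule strictly outperforms every proportional feedback, except at one value of the measurement error at most. Its advantage in power is unbounded even when the gain and period of the proportional feedback are both optimized. Gaussian noise is the least favorable noise with a given correlation function. Run-and-tumble noise always yields strictly more work, and for dilute shot noise the advantage of nonlinear over linear feedback is unbounded. We also solve the problem when the trap may move between measurements. For fast cycles, at any fixed measurement error, the optimal engine reaches the power limit of all feedback potentials whose curvature does not exceed that of the trap.
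\end{abstract}

\maketitle

\section{Introduction}
Maxwell's demon and Szilard's engine showed that knowledge of a fluctuation can be turned into work \cite{maxwell,szilard}, and information thermodynamics has since made this exchange quantitative \cite{parrondo}. A standard test system is a colloid in an optical trap whose center responds to position measurements \cite{paneru18}. For a thermal bath, the optimal response is known for single measurements, repeated measurements and continuous monitoring \cite{abreu,bauer,taghvaei,panizon}. It rests on a Bayesian estimate of the position, and such estimates have been used in experiments \cite{saha22}.

Active baths supply much larger fluctuations \cite{paneru22,saha23}, and they also make the control problem harder. The active force is hidden and persistent, so past readings carry information about future motion. Hidden memory has been converted into work in passive fluids \cite{muruga}, and recent experiments ask how much of the memory of an active medium a controller needs to keep \cite{hoek}.

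Bahng, Lee, and Ghim \cite{bahng} studied an engine that reads the position periodically, with error, and shifts the trap by a fraction $g$ of the reading. They showed that an intermediate gain can outperform full-shift feedback (FSF, $g=1$), and they left Bayesian and finite-time protocols open. Exact optima are known in other settings. These assume a direct measurement of the active force \cite{garcia}, or continuous error-free observation of a particle under a uniform load \cite{cocconi}. Closest to our problem, Stutzer and Loos \cite{stutzer} optimized the trap motion after one error-free position measurement in a Gaussian active bath. They named multiple measurements and non-Gaussian baths as open directions. Panizon \cite{panizon} remarked that linear-quadratic-Gaussian control should carry over to Gaussian active noise, but did not treat that case.

In this work, we optimize the engine of Ref.~\cite{bahng} over all protocols. We obtain the maximum work for arbitrary stationary active noise [Eq.~\eqref{Wstar}] and evaluate it for Gaussian noise [Eqs.~\eqref{szego} and \eqref{Wexp}]. We give the protocol that attains it [Eq.~\eqref{rule}] and prove that its advantage over proportional feedback is unbounded [Eq.~\eqref{ratio}]. Our tools are classical prediction theory \cite{kailath} and a change of control variable. The same change of variable is familiar from optimal trading with exponentially decaying price impact \cite{trading}.

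Section~\ref{sec:model} defines the engine, and Section~\ref{sec:control} derives the optimal protocol. Section~\ref{sec:perf} compares it with proportional feedback, examines non-Gaussian baths, and treats finite-time and fast feedback. Section~\ref{sec:end} concludes. The longer derivations are in the appendices.

\section{Model}\label{sec:model}
An overdamped particle at position $x_t$ moves in a trap of stiffness $\kappa$ centered at $\lambda_t$,
\be
\gamma\dot x_t=-\kappa(x_t-\lambda_t)+\xi_t+\eta_t .
\ee
The thermal noise is Gaussian, with $\av{\xi_t\xi_{t'}}=2\gamma\kB T\delta(t-t')$ and $T>0$. The active noise $\eta_t$ is independent of $\xi_t$ and is not affected by the particle. It is stationary, with zero mean and a continuous, integrable correlation function. We write $\tau_r=\gamma/\kappa$, $V_\xi=\kB T/\kappa$ and $y_t=x_t-\lambda_t$. The trap rests at $\lambda=0$ for $t<0$, so the particle starts in its steady state.

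We call the bath \emph{exponential} if
\be
\av{\eta_t\eta_{t'}}=A^2e^{-|t-t'|/\tau_c}.
\ee
This is the case studied in Ref.~\cite{bahng}. It includes the active Ornstein-Uhlenbeck process (AOUP), run-and-tumble and active Brownian forces, and exponentially decaying shot noise. The long-time diffusivity of a free particle then defines an effective temperature,
\be
\kB T_e=\kB T+A^2\tau_c/\gamma .
\ee
Formulas at $\tau_c=\tau_r$ are understood as limits.

At each time $n\tau$, $n=0,1,\dots$, the demon obtains the reading $r_n=y_{n\tau_-}+\epsilon_n$. The errors $\epsilon_n$ are independent of each other and of the bath, and are identically distributed with zero mean and variance $\sigma^2$. The demon then shifts the trap instantaneously by $\delta_n$ and extracts the work
\be
W_n=\frac\kappa2\left(y_{n\tau_-}^2-y_{n\tau_+}^2\right).
\ee
A \emph{protocol} is any rule that gives $\delta_n$, with finite second moment, as a function of $r_0,\dots,r_n$ and of independent random numbers. Proportional feedback is the rule $\delta_n=gr_n$. The work per cycle and the power are
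\be
\av{W_{\rm cyc}}=\limsup_{N\to\infty}\frac1N\sum_{n=0}^N\av{W_n},\qquad P=\frac{\av{W_{\rm cyc}}}{\tau}.
\ee
As in Ref.~\cite{bahng}, the costs of measuring and of sustaining the bath are not subtracted.

\section{Control of relaxation dynamics: Prediction-assisted feedback}\label{sec:control}
This section reduces the control problem to a prediction problem and then solves the latter. Let
\be
X_t=\frac1\gamma\int_{-\infty}^t\d t'\,e^{-(t-t')/\tau_r}(\xi_{t'}+\eta_{t'})
\ee
be the position that the particle would have if the trap never moved. The difference $x_t-X_t$ obeys $\tau_r\,\d(x-X)/\d t=\lambda-(x-X)$, which contains no noise. The demon therefore knows $\mu_t\equiv\lambda_t-(x_t-X_t)$, and $y_t=X_t-\mu_t$.

Set $a=e^{-\tau/\tau_r}$, $X_n=X_{n\tau}$, $\mu_n=\mu_{n\tau_+}$ and $\mu_{-1}=0$. Then
\be
\mu_n=a\mu_{n-1}+\delta_n,\qquad r_n=z_n-a\mu_{n-1},\qquad z_n\equiv X_n+\epsilon_n .
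\label{change}
\ee
Choosing the shifts is thus equivalent to choosing the $\mu_n$, and knowing the readings is equivalent to knowing the $z_n$. The sequence $z_n$ is stationary and does not depend on the protocol.

Summing $W_n=\frac\kappa2[(X_n-a\mu_{n-1})^2-(X_n-\mu_n)^2]$ and collecting the terms in each $\mu_n$ gives, on every trajectory,
\be
\sum_{n=0}^NW_n=\frac\kappa2\sum_{n=0}^{N-1}\left[2\zeta_n\mu_n-(1-a^2)\mu_n^2\right]+\frac\kappa2\left(2X_N\mu_N-\mu_N^2\right),
\qquad \zeta_n\equiv X_n-aX_{n+1}.
\label{path}
\ee
Extend the errors to negative $n$, and let $\mathsf E_n$ denote the conditional mean given all $z_k$ with $k\le n$. Define $\mu_n^*=\mathsf E_n\zeta_n/(1-a^2)$. Since $\mu_n$ depends only on the past record and on independent random numbers, completing the square yields
\be
\frac\kappa2\av{2\zeta_n\mu_n-(1-a^2)\mu_n^2}=W^*-\frac\kappa2(1-a^2)\av{(\mu_n-\mu_n^*)^2},
\qquad W^*\equiv\frac\kappa2(1-a^2)\av{\mu_n^{*2}}.
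\label{loss}
\ee
The last term of Eq.~\eqref{path} is at most $\kappa X_N^2/2$. Hence \emph{no protocol extracts more than $W^*$ per cycle}, and no stability assumption is needed. The bound is attained when $\mu_n$ is the conditional mean of $\mu_n^*$ given $z_0,\dots,z_n$. Indeed, $\av{\mu_n^2}$ is then bounded, and the deficit in Eq.~\eqref{loss} tends to zero by stationarity and martingale convergence.

To interpret $W^*$, let $w_{n+1}=X_{n+1}-aX_n$ be the kick that the bath delivers during one cycle. Write $\hat X_n=\mathsf E_nX_n$ and $\hat w_{n+1}=\mathsf E_nw_{n+1}$. Then
\be
\mu_n^*=\hat X_n-\frac{a\,\hat w_{n+1}}{1-a^2},\qquad
(1-a^2)\mu_n^{*2}=\hat X_n^2-(a\hat X_n+\hat w_{n+1})^2+\frac{\hat w_{n+1}^2}{1-a^2}.
\label{mustar}
\ee
The correction that a new reading makes to the position estimate is $\Delta_{n+1}=\hat X_{n+1}-(a\hat X_n+\hat w_{n+1})$. It is uncorrelated with the earlier record, so stationarity gives $\av{\hat X_n^2}-\av{(a\hat X_n+\hat w_{n+1})^2}=\av{\Delta^2}$. Therefore
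\be
W^*=\frac\kappa2\left[\av{\Delta^2}+\frac{\av{\hat w^2}}{1-a^2}\right].
\label{Wstar}
\ee
The first term is the Szilard work gained by locating the particle. The second is gained by predicting the bath, and it vanishes in a thermal bath. By Eq.~\eqref{mustar}, the trap should be placed a distance $a\hat w_{n+1}/(1-a^2)$ behind the estimated position, so that the expected kick pushes the particle uphill.

For protocols that are linear in the readings, the same argument holds with $\mathsf E_n$ replaced by the least-squares linear projection. It gives the linear optimum $\Wl\le W^*$, with equality when $\eta$ and $\epsilon$ are Gaussian. Let $S(\theta)=\sum_k\av{z_0z_k}e^{ik\theta}$ be the spectrum of the record, and let $Q_k=\av{w_0w_k}$. Appendix~\ref{app:spec} shows that
\be
\Wl=\frac{\kappa}{2(1-a^2)}\left[Q_0-a^2s-(1-a^2-2ah_1)\sigma^2+\frac{\sigma^4}{s}\right],
\label{szego}
\ee
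where
\be
\ln s=\int_{-\pi}^{\pi}\frac{\d\theta}{2\pi}\ln S(\theta),\qquad
h_1=\int_{-\pi}^{\pi}\frac{\d\theta}{2\pi}\cos\theta\,\ln S(\theta).
\label{cep}
\ee
For $\sigma=0$, FSF yields $\kappa Q_0/2$, and Eq.~\eqref{szego} exceeds this by $\kappa a^2(Q_0-s)/[2(1-a^2)]$. In that case $Q_0$ and $s$ are the arithmetic and geometric means of the kick spectrum. Their difference measures the bath memory that FSF leaves unused.

In an exponential bath everything is explicit. Here $\av{X_0X_t}=V_re^{-|t|/\tau_r}+V_ce^{-|t|/\tau_c}$, with
\be
V_c=\frac{A^2}{\kappa^2}\frac{\tau_c^2}{\tau_c^2-\tau_r^2},\qquad V_r=V_\xi-\frac{\tau_r}{\tau_c}V_c .
\ee
Put $b=e^{-\tau/\tau_c}$ and
\be
m_\pm=(1\mp a)(1\mp b)\left[\sigma^2+V_r\frac{1\pm a}{1\mp a}+V_c\frac{1\pm b}{1\mp b}\right]^{1/2}.
\ee
Appendix~\ref{app:exp} gives
\be
\sqrt s=\frac14\left[m_++m_-+\sqrt{(m_++m_-)^2-16ab\sigma^2}\right]
\label{sexp}
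\ee
and
\be
\Wl=\frac{\kappa s}{2}\left[G^2+\frac{1-a^2}{1-b^2}L^2\right],\qquad
G=1-\frac{\sigma^2}{s},\qquad
L=\frac{1}{1-a^2}\left[b-\frac{m_--m_+}{2\sqrt s}+\frac{a\sigma^2}{s}\right].
\label{Wexp}
\ee
This work is attained by the stable recursion
\be
\delta_n=(1-ab)\,v_{n-1}+g_*\,(r_n-v_{n-1}),\qquad
v_n=b\,v_{n-1}+L\,(r_n-v_{n-1}),
\label{rule}
\ee
with $g_*=G-aL$ and $v_{-1}=0$. The stored number $v_{n-1}$ is the demon's forecast of the next reading.

In summary, the optimal demon applies one gain, $1-ab$, to the predicted part of a reading and another, $g_*$, to the unexpected part. In an AOUP bath with Gaussian errors, no protocol of any complexity does better.

\section{Optimal performance in active baths}\label{sec:perf}
This section compares the optimum with proportional feedback, with linear feedback in general, and with more powerful forms of control.

\subsection{Work gain over proportional feedback}\label{sec:prop}
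Consider an exponential bath. By Eq.~\eqref{loss}, a gain $g$ attains $\Wl$ only if the optimal shifts satisfy $\delta_n=gr_n$. In Eq.~\eqref{rule}, the term $r_n-v_{n-1}$ has positive variance and is uncorrelated with $v_{n-1}$. The condition is therefore $g=g_*$, together with either $L=0$ or $g_*=1-ab$. Appendix~\ref{app:exp} shows that $L=0$ exactly when $A=0$, and that $g_*=1-ab$ exactly when $\sigma^2$ equals
\be
\sigma_c^2=\frac{ab(1-a^2)V_r}{(1-ab)(1-a^3b)}+\frac{a^2(1-b^2)V_c}{(1-a^2)(1-a^2b^2)} .
\label{crit}
\ee
The right-hand side may be negative, in which case there is no such error. Thus proportional feedback with $g=G$ is the optimal linear protocol in a thermal bath. \emph{For $A>0$ and $\sigma^2\ne\sigma_c^2$, Eq.~\eqref{rule} extracts strictly more work than the best proportional gain, at every period $\tau$.}

The gap can be large at a fixed period. Appendix~\ref{app:prop} shows that
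\be
\max_g\av{W_{\rm cyc}}_g\le\frac{\kappa\,(V_\xi+A^2/\kappa^2)^2}{2(1-a)^4\sigma^2},
\qquad
\liminf_{\tau_c\to\infty}\Wl\ge\frac{A^2}{2\kappa}\tanh\frac{\tau}{2\tau_r}.
\label{persist}
\ee
The first bound holds for every $\tau_c$, and the second for every $\sigma$. With a poor detector, the work of proportional feedback thus falls as $\sigma^{-2}$ or faster. In a sufficiently persistent bath, the predictive demon averages the error away and keeps a finite output.

\subsection{Work gain from non-Gaussian noise}\label{sec:ng}
The work of a linear protocol depends only on second moments. By Eq.~\eqref{path}, it can only increase if the actual error variance is smaller than the design value. In the Gaussian case, on the other hand, no protocol exceeds $\Wl$. Hence \emph{$\Wl$ is the largest work that can be guaranteed when only the bath correlation function and an upper bound $\sigma^2$ on the error variance are known}. The Gaussian bath is the worst case.

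Other baths offer more, as we prove in Appendix~\ref{app:ng}. First, let the errors be Gaussian and the bath exponential with $A>0$. If $\eta_t$ is bounded, as for run-and-tumble and active Brownian forces, then
\be
W^*>\Wl\qquad\text{for all }\tau>0,\ \sigma\ge0 .
\label{strict}
\ee
In such baths no linear protocol is optimal, even at $\sigma=\sigma_c$.

Second, consider the shot noise $\eta_t=\sum_{t_i\le t}\beta_ie^{-(t-t_i)/\tau_c}$. The times $t_i$ form a Poisson process of rate $\nu$, and $\beta_i=\pm\beta$ with independent, equally likely signs. This bath is exponential, with $A^2=\nu\beta^2\tau_c/2$. In the dilute limit at fixed $A$ and $\tau_c$,
\be
\liminf_{\nu\to0}W^*\ \ge\ \Wl\big|_{A=0}+\Wl\big|_{T=\sigma=0}.
\label{shot}
\ee
The last term is positive and independent of $\sigma$, whereas $\Wl=\mathcal O(\sigma^{-2})$. The ratio $W^*/\Wl$ is therefore unbounded among baths that share one correlation function. Second moments fix the output of proportional feedback \cite{bahng}, but they do not fix the attainable work.

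\subsection{Power under finite-time and fast feedback}\label{sec:power}
We next let the trap move along any piecewise smooth path between readings. Write $\hat\eta_t=\mathsf E_0\eta_t$ for $0\le t<\tau$. For an arbitrary bath, Appendix~\ref{app:power} shows that the supremum of the work per cycle is
\be
W^*_{\rm drag}=\frac\kappa2\av{\Delta^2}+\frac1{4\gamma}\int_0^\tau\d t\,\av{\hat\eta_t^2}.
\label{drag}
\ee
The demon should hold the expected restoring force at minus one half of the expected active force. For the AOUP with Gaussian errors,
\be
W^*_{\rm drag}=\frac{\kappa s}{2}\left[G^2+\frac{(\tau_c-\tau_r)^2(1-a^2)^2}{4\tau_r\tau_c(b-a)^2}L^2\right],
\label{dragexp}
\ee
and linear protocols attain this value in every exponential bath. The two terms of Eq.~\eqref{drag} correspond to the two extraction terms found for a single exact measurement in Ref.~\cite{stutzer}. Equation~\eqref{drag} extends them to an entire noisy record, and it bounds every engine that repeats a single-measurement protocol with this detector and period.

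For fast cycles, even the shape of the potential ceases to matter. Let $\tilde\eta_t$ be the conditional mean of $\eta_t$ given the exact past of $X$, and define
\be
P_{\max}=\frac{\kB T}{\tau_r}+\frac{\av{\tilde\eta^2}}{4\gamma}.
\label{Pmax}
\ee
The first term is the fast-cycle power of an error-free thermal engine \cite{bahng}. The second is the optimum of Ref.~\cite{cocconi} for continuous error-free observation. No feedback potential $U(x,t)\ge0$ with $\partial_x^2U\le\kappa$ yields more than $P_{\max}$, whatever position detector is used. Nevertheless, for every bath and every fixed $\sigma$,
\be
\lim_{\tau\to0}W^*/\tau=P_{\max}.
\label{limit}
\ee
Both statements are proved in Appendix~\ref{app:power}. Jumps of a harmonic trap, guided by a noisy detector, thus collect both contributions in full. It also follows that no finite period beats the fast limit. The power maximum at finite $\tau$ found in Ref.~\cite{bahng} results from holding the gain fixed.

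For the AOUP, Eq.~\eqref{Pmax} can be evaluated exactly. Since $\Wl$ depends only on second moments, the rule \eqref{rule} gives, in every exponential bath,
\be
\lim_{\tau\to0}\frac{\Wl}{\tau}=\frac{\kB T}{\tau_r}+\frac{\kB\left(\sqrt{T_e}-\sqrt T\right)^2}{4\tau_c}.
\label{Plin}
\ee
In contrast, proportional feedback obeys, for all $g$, $\tau$ and $\sigma$ (Appendix~\ref{app:prop}),
\be
P_g\le\frac{\kB T_e}{\tau_r}.
\label{Pprop}
\ee
With the same trap, bath and detector, we conclude that
\be
\frac{\sup_\tau\Wl/\tau}{\sup_{g,\tau}P_g}\ \ge\ \frac{T}{T_e}+\frac{\tau_r}{4\tau_c}\left(1-\sqrt{\frac{T}{T_e}}\right)^2 .
\label{ratio}
\ee
This ratio diverges as $\tau_r/\tau_c\to\infty$ at any fixed $T_e/T>1$, and the bound is asymptotically exact in that limit. For $T_e=100T$ and $\tau_r=100\tau_c$, the ratio exceeds 20. Conversely, for $\tau_c\ge\tau_r$, proportional feedback with optimized $g$ and $\tau$ reaches at least $P_{\max}/2$.

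In summary, proportional feedback can gain no more from an active bath than from a thermal bath at temperature $T_e$, and its output is limited by the relaxation rate of the trap. Predictive feedback extracts an additional power that does not depend on the trap at all.

\section{Discussion and Conclusion}\label{sec:end}
We have found the maximum work of the periodically measured active information engine over all protocols. It is the sum of a term for locating the particle and a term for predicting the bath. In an exponential Gaussian bath, one stored number suffices to reach it, and the resulting power can exceed that of the best proportional feedback by an arbitrarily large factor. These results answer the questions of Ref.~\cite{bahng} on Bayesian and finite-time feedback, and they determine the work value of multiple position measurements raised in Ref.~\cite{stutzer}.

Some questions remain open. In non-Gaussian baths, Eq.~\eqref{Wstar} is exact but involves a nonlinear filter, for which we have given bounds and no closed form. For anharmonic potentials, we have determined the supremum of the power under a curvature constraint, but not the optimum at a given period. Finally, a cost per measurement would make a finite period preferable again. Equation~\eqref{Wexp} supplies the input for that optimization.

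\appendix

\section{Derivation of the spectral formula}\label{app:spec}
The spectrum $S$ is continuous because the correlation function of $\eta$ is integrable. It is strictly positive because $T>0$. For such a spectrum, the Kolmogorov-Szeg\H{o} theorem \cite{kailath} gives
\be
z_n=\sum_{k\ge0}h_ke_{n-k},\qquad
\sum_{k\ge0}h_k\omega^k=\exp\left[\sum_{k\ge1}\omega^k\int_{-\pi}^\pi\frac{\d\theta}{2\pi}\cos(k\theta)\ln S(\theta)\right].
\ee
Here $e_n$ is the error of the best linear prediction of $z_n$ from its past. The $e_n$ are uncorrelated, have variance $s$, and span the same past as the $z_n$. In particular, $h_0=1$ and $h_1$ is given by Eq.~\eqref{cep}.

In this appendix and the next, hats denote linear projections. The error $\epsilon_n$ is uncorrelated with all earlier $z_k$, and $\av{\epsilon_ne_n}=\sigma^2$. Hence $\hat X_n=z_n-(\sigma^2/s)e_n$. The projection of $X_{n+1}$ on the same record is $z_{n+1}-e_{n+1}$. It follows that
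\be
\Delta_n=Ge_n,\qquad
\hat w_{n+1}=\frac{a\sigma^2}{s}e_n+\sum_{k\ge0}(h_{k+1}-ah_k)e_{n-k},
\label{what}
\ee
with $G=1-\sigma^2/s$. Computing the variance of $z_{n+1}-az_n=w_{n+1}+\epsilon_{n+1}-a\epsilon_n$ in two ways gives
\be
s+s\sum_{k\ge0}(h_{k+1}-ah_k)^2=Q_0+(1+a^2)\sigma^2 .
\ee
Therefore
\be
\av{\Delta^2}=s-2\sigma^2+\frac{\sigma^4}{s},\qquad
\av{\hat w^2}=Q_0-s+(1-a^2+2ah_1)\sigma^2+\frac{a^2\sigma^4}{s}.
\ee
Substitution in Eq.~\eqref{Wstar} proves Eq.~\eqref{szego}.

\section{Optimal protocol in an exponential bath}\label{app:exp}
This appendix and the previous one also apply at $T=\sigma=0$ with $A>0$. There $S$ is an aliased sum of a strictly positive spectrum, so it remains strictly positive.

The thermal parts of the kicks are independent, with variance $(1-a^2)V_\xi$. The active parts $w_n^{\rm ac}$ have variance $q_0$ and covariance $q_1b^{k-1}$ at lag $k\ge1$. With $\psi(t)=\gamma^{-1}e^{-(\tau-t)/\tau_r}$,
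\be
q_0=A^2\!\int_0^\tau\!\!\int_0^\tau\!\d t\,\d t'\,\psi(t)\psi(t')e^{-|t-t'|/\tau_c},\qquad
q_1=bA^2\!\int_0^\tau\!\!\int_0^\tau\!\d t\,\d t'\,\psi(t)\psi(t')e^{-(t-t')/\tau_c}.
\ee
The sequence $w^{\rm ac}_n-bw^{\rm ac}_{n-1}$ thus has variance $c_0=(1+b^2)q_0-2bq_1$, lag-one covariance $c_1=q_1-bq_0$, and no other correlations. For $A>0$, both $c_0$ and $c_1$ are positive, the latter by comparison of the two integrands.

Regard $S$ as a rational function $\mathcal S(\omega)$ of $\omega=e^{i\theta}$, and define
\begin{align}
F(\omega)&=(1-a\omega)(1-a/\omega)(1-b\omega)(1-b/\omega)\,\mathcal S(\omega)\nonumber\\
&=(1-b\omega)(1-b/\omega)\left[(1-a^2)V_\xi+\sigma^2(1-a\omega)(1-a/\omega)\right]+c_0+c_1(\omega+1/\omega).
\label{F}
\end{align}
This Laurent polynomial is positive on the unit circle. It therefore factors as $F(\omega)=s\,\Theta(\omega)\Theta(1/\omega)$, where $\Theta(\omega)=1-\theta_1\omega+\theta_2\omega^2$ is real and has no zeros in $|\omega|\le1$. In particular, $\Theta>0$ on $[-1,1]$, $|\theta_2|<1$, and
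\be
\sum_{k\ge0}h_k\omega^k=\frac{\Theta(\omega)}{(1-a\omega)(1-b\omega)} .
\ee
The coefficient of $\omega^2$ in $F$ and the values $F(\pm1)=m_\pm^2$ give
\be
s\theta_2=ab\sigma^2,\qquad m_\pm=\sqrt s\,(1\mp\theta_1+\theta_2).
\ee
Hence $\theta_1=(m_--m_+)/(2\sqrt s)$ and $\sqrt s+ab\sigma^2/\sqrt s=(m_++m_-)/2$. The condition $|\theta_2|<1$ selects the larger root, which is Eq.~\eqref{sexp}.

Let $K=b-\theta_1+\theta_2/b=(1-a^2)L$. Expanding $\Theta(\omega)/(1-b\omega)$ shows that $h_1-a=b-\theta_1$ and that $h_{k+1}-ah_k=Kb^k$ for $k\ge1$. Since $a\sigma^2/s=\theta_2/b$, Eq.~\eqref{what} becomes
\be
\hat w_{n+1}=K\sum_{k\ge0}b^ke_{n-k},\qquad \av{\hat w^2}=\frac{sK^2}{1-b^2}.
\label{wK}
\ee
With Eq.~\eqref{Wstar}, this proves Eq.~\eqref{Wexp}.

To obtain the protocol, put $v_n=\hat w_{n+1}/(1-a^2)$. Then $v_n=bv_{n-1}+Le_n$, and the optimal control is $\mu_n=\hat X_n-av_n$. The prediction of $z_n$ is $a\hat X_{n-1}+\hat w_n=a\mu_{n-1}+v_{n-1}$. By Eq.~\eqref{change}, $e_n=r_n-v_{n-1}$. Moreover, $\hat X_n=a\mu_{n-1}+v_{n-1}+Ge_n$. Thus $\delta_n=v_{n-1}+Ge_n-av_n$, which is Eq.~\eqref{rule}.

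Under this rule, $(\mu_n,v_n)$ obeys a linear recursion driven by $z_n$, with the matrix
\be
\begin{pmatrix}a(1-g_*)&1-ab-g_*\\-aL&b-L\end{pmatrix}.
\ee
Its trace is $\theta_1$ and its determinant is $\theta_2$. Its eigenvalues are the zeros of $\Omega(\omega)=\omega^2\Theta(1/\omega)$, which lie inside the unit circle. A run started from $\mu_{-1}=v_{-1}=0$ therefore converges exponentially to the stationary optimum.

Finally, direct substitution gives
\be
K=\frac{\Omega(b)}{b},\qquad 1-ab-g_*=\frac{\Omega(a^2b)}{ab(1-a^2)} .
\ee
On $(0,1)$, $\Omega$ has the same sign as $F=s\Theta\Omega/\omega^2$. Equation~\eqref{F} gives $F(b)=q_1(1-b^2)/b$, so $L=0$ exactly when $A=0$. Likewise, $g_*=1-ab$ exactly when $F(a^2b)=0$. Inserting $\omega=a^2b$ in
\be
\mathcal S(\omega)=\sigma^2+\frac{(1-a^2)V_r}{(1-a\omega)(1-a/\omega)}+\frac{(1-b^2)V_c}{(1-b\omega)(1-b/\omega)}
\ee
gives $\mathcal S(a^2b)=\sigma^2-\sigma_c^2$, which proves Eq.~\eqref{crit}.

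For $T=\sigma=0$ and $A>0$, we have $F(\omega)=c_0+c_1(\omega+1/\omega)>0$ for all $\omega>0$. Proportional feedback is then never the optimal linear protocol. We use this fact in Appendix~\ref{app:ng}.

\section{Bounds on proportional feedback}\label{app:prop}
With $\delta_n=gr_n$, the mean work in cycle $n$ is $\frac\kappa2[g(2-g)\av{y_{n\tau_-}^2}-g^2\sigma^2]$ \cite{bahng}. It cannot be positive unless $0<g<2$, so we restrict attention to this range. Put $p=a(1-g)$, so that $|p|<a$. The displacement obeys
\be
y_{(n+1)\tau_-}=p\,y_{n\tau_-}-ag\epsilon_n+w_{n+1}.
\ee
Its stationary variance is $(\Sigma+a^2g^2\sigma^2)/(1-p^2)$, where
\be
\Sigma=\sum_{k=-\infty}^\infty p^{|k|}Q_k=Q_0+\frac{2pq_1}{1-pb}.
\ee
Using $1-p^2=1-a^2+a^2g(2-g)$, we obtain
\be
\av{W_{\rm cyc}}_g=\frac{\kappa}{2(1-p^2)}\left[g(2-g)\Sigma-(1-a^2)g^2\sigma^2\right].
\label{Wg}
\ee
This is continuous on $0\le g\le2$, so a best gain exists.

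In an exponential bath all $Q_k$ are nonnegative, and $g(2-g)\le1-p^2$. Hence $\av{W_{\rm cyc}}_g\le\frac\kappa2\sum_kQ_k$. The force correlation is nonnegative and $0<\psi\le1/\gamma$, so
\be
\sum_kQ_k\le\frac{\tau}{\gamma^2}\int_{-\infty}^\infty\d t\,\av{(\xi_0+\eta_0)(\xi_t+\eta_t)}=\frac{2\tau\kB T_e}{\gamma}.
\ee
This proves Eq.~\eqref{Pprop}.

Now set $g=j\tau/\tau_r$ with fixed $j>0$, and let $\tau\to0$. Then $Q_0\simeq2\tau\kB T/\gamma$ and $q_1\simeq A^2\tau^2/\gamma^2$, so for any $\sigma$
\be
P_g\to\frac{j}{1+j}\left[\frac{\kB T}{\tau_r}+\frac{A^2/\gamma}{1+j+\tau_r/\tau_c}\right].
\ee
For $1\ll j\ll\tau_r/\tau_c$, this approaches $\kB T_e/\tau_r$. The supremum of $\Wl/\tau$ equals the limit \eqref{Plin}, so Eq.~\eqref{ratio} is asymptotically exact. For $j=1$ and $\tau_c\ge\tau_r$, the expression is at least $\frac12(\kB T/\tau_r+A^2/3\gamma)$. This is at least $P_{\max}/2$, because $\av{\tilde\eta^2}\le A^2$.

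For the first bound in Eq.~\eqref{persist}, use $g(2-g)\le2g$ and $0\le\Sigma\le Q_0(1+a)/(1-a)$ in Eq.~\eqref{Wg}. Maximizing the bracket over $g$ and using $1-p^2\ge1-a^2$ gives $\kappa Q_0^2/[2(1-a)^4\sigma^2]$. Finally, $Q_0\le V_\xi+A^2/\kappa^2$.

For the second bound, let $\bar z$ be the mean of $z_0,\dots,z_{-M+1}$. Projecting $\zeta_0$ on $\bar z$ alone gives
\be
\Wl\ge\frac{\kappa}{2(1-a^2)}\frac{\av{\zeta_0\bar z}^2}{\av{\bar z^2}} .
\ee
Let $\tau_c\to\infty$ and then $M\to\infty$. Then $\av{\zeta_0\bar z}\to(1-a)A^2/\kappa^2$ and $\av{\bar z^2}\to A^2/\kappa^2$, which proves the claim.

\section{Nonlinear feedback in non-Gaussian baths}\label{app:ng}
Every linear functional $Y$ of the noises splits into independent parts, $Y=Y^{\rm th}+Y^{\rm ac}$. The first is generated by $(\xi,\epsilon)$ and the second by $\eta$.

To prove Eq.~\eqref{strict}, write the optimal linear control as $\mu_0=\sum_{k\ge0}H_kz_{-k}$. The coefficients decay exponentially by Appendix~\ref{app:exp}. The residual $R=\zeta_0-(1-a^2)\mu_0$ is uncorrelated with every $z_{-k}$, $k\ge0$, and $R^{\rm ac}$ is bounded.

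Suppose that $W^*=\Wl$. Equation~\eqref{loss} then gives $\mathsf E_0R=0$, so $\av{Re^{jz_{-k}}}=0$ for every real $j$. Independence and Gaussian integration by parts turn this into
\be
j\,\av{R^{\rm th}z^{\rm th}_{-k}}+\frac{\av{R^{\rm ac}e^{jz^{\rm ac}_{-k}}}}{\av{e^{jz^{\rm ac}_{-k}}}}=0 .
\ee
The second term is bounded uniformly in $j$, so $\av{R^{\rm th}z^{\rm th}_{-k}}=0$. Since $\av{Rz_{-k}}=0$, also $\av{R^{\rm ac}z^{\rm ac}_{-k}}=0$.

These are the equations that define the optimal linear filter. The same coefficients $H_k$ are thus optimal both for the engine with $A=0$ and for the engine with $T=\sigma=0$. For $A=0$ the optimal coefficients are unique, because the spectrum is strictly positive, and they describe proportional feedback. For $T=\sigma=0$, proportional feedback is never optimal, by the end of Appendix~\ref{app:exp}. This contradiction proves Eq.~\eqref{strict}.

To prove Eq.~\eqref{shot}, note that all second moments are independent of $\nu$, while
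\be
\av{|X^{\rm ac}_t|}\le\frac{\av{|\eta_t|}}{\kappa}\le\frac{\nu\beta\tau_c}{\kappa}=\frac A\kappa\sqrt{2\nu\tau_c}\to0 .
\ee
Let $Y$ be a fixed finite linear combination of the $z_k$, and let $C_\ell(Y)=\max(-\ell,\min(Y,\ell))$. As $\nu\to0$, $Y^{\rm ac}$ tends to zero in probability, so $C_\ell(Y)-C_\ell(Y^{\rm th})\to0$ in mean square. As $\ell\to\infty$, $C_\ell(Y^{\rm th})\to Y^{\rm th}$ in mean square. In this double limit, $C_\ell(Y)$ recovers $Y^{\rm th}$ and $Y-C_\ell(Y)$ recovers $Y^{\rm ac}$.

Take finite truncations $Y_1$ and $Y_2$ of the optimal linear filters for the engines with $A=0$ and with $T=\sigma=0$, both applied to the actual record. The control
\be
\mu_n=C_\ell(Y_1)+Y_2-C_\ell(Y_2)
\ee
differs from $Y_1^{\rm th}+Y_2^{\rm ac}$ by an amount that vanishes in mean square. By Eq.~\eqref{path} and independence, its work tends to the sum of the works of the two truncated filters in their own baths. Removing the truncation proves Eq.~\eqref{shot}.

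Lastly, the covariance matrix of the $z_k$ is at least $\sigma^2$ times the identity. Hence
\be
\Wl\le\frac{\kappa}{2(1-a^2)\sigma^2}\sum_{k\ge0}\av{\zeta_0X_{-k}}^2=\mathcal O(\sigma^{-2}).
\ee

\section{Finite-time protocols and the fast-cycle limit}\label{app:power}
Let $U(x,t)\ge0$ be a causally controlled potential that starts from the resting trap. We take it to be twice continuously differentiable in $x$, with a Lipschitz force, and piecewise smooth in $t$. Primes denote derivatives in $x$, and $\av{U'^2}$ is assumed integrable over finite times. The extracted work is $-\int\partial_tU\,\d t$, including jumps. It\^o's formula gives
\be
\av{W(t)}=\av{U(x_0,0_-)}-\av{U(x_t,t)}+\frac1\gamma\int_0^t\d t'\,\av{\kB T\,U''+U'\eta-U'^2}.
\label{ito}
\ee
For the resting trap, Eq.~\eqref{ito} reduces to the steady-state identity
\be
\kappa\av{X^2}=\kB T+\av{X\eta}.
\label{virial}
\ee

For a moving harmonic trap, $U'=\kappa(X_t-\mu_t)$. By Eq.~\eqref{virial}, the integrand of Eq.~\eqref{ito} equals $\kappa^2\av{2\chi_t\mu_t-\mu_t^2}$, where $\chi_t=X_t-\eta_t/2\kappa$. Since $U\ge0$, the work per cycle is at most
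\be
\frac{\kappa^2}{\gamma}\int_0^\tau\d t\,\av{(\mathsf E_0\chi_t)^2}.
\label{dragbound}
\ee
Any piecewise smooth $\mu_t$ is realized by $\lambda_t=\mu_t+\tau_r^{-1}\int_0^t\mu_{t'}\d t'$. The bound is therefore approached by taking $\mu_t$ to be the conditional mean of $\chi_t$ given the available record. If that mean is not smooth, we use piecewise constant approximations, which converge because $\chi_t$ is continuous in mean square.

Between readings, $\bar X_t=\mathsf E_0X_t$ obeys $\gamma\,\d\bar X_t/\d t=-\kappa\bar X_t+\hat\eta_t$. Thus
\be
\frac{\kappa^2}{\gamma}(\mathsf E_0\chi_t)^2=-\frac\kappa2\frac{\d\bar X_t^2}{\d t}+\frac{\hat\eta_t^2}{4\gamma}.
\ee
As in Section~\ref{sec:control}, $\av{\bar X_0^2}-\av{\bar X_\tau^2}=\av{\Delta^2}$. Equation~\eqref{dragbound} therefore equals Eq.~\eqref{drag}.

For the AOUP, $\hat\eta_t=\hat\eta_0e^{-t/\tau_c}$ and $\hat w_1=\phi\,\hat\eta_0$, with $\phi=\tau_c(b-a)/[\kappa(\tau_c-\tau_r)]$. Equation~\eqref{wK} gives $\int_0^\tau\av{\hat\eta_t^2}\d t=\tau_csK^2/2\phi^2$, which proves Eq.~\eqref{dragexp}. With Gaussian errors the optimal protocol is linear, so it yields the same work in every exponential bath.

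Now consider a general potential with $U''\le\kappa$ and any position detector whose noise is independent of the bath. The past of $X$ determines the past of the total force $\xi+\eta$. Hence $U'(x_t,t)$ is a function of the past of $X$ and of independent noise, and
\be
\av{U'\eta-U'^2}=\av{U'\tilde\eta-U'^2}\le\av{\tilde\eta^2}/4 .
\ee
Equation~\eqref{ito} then gives $P\le P_{\max}$.

To prove Eq.~\eqref{limit}, note that the thermal part of $w_1$ is independent of the past. Thus
\be
\mu_0^*=\mathsf E_0\left[X_0-\frac{a\,w_1^{\rm ac}}{1-a^2}\right].
\ee
As $\tau\to0$, the bracket tends to $\chi_0$ in mean square. Because the errors are independent of the bath, $\mathsf E_0\chi_0=\mathsf E_0\tilde\chi$, where $\tilde\chi=X_0-\tilde\eta_0/2\kappa$.

We claim that $\mathsf E_0Y\to Y$ in mean square for every square-integrable functional $Y$ of the past of $X$. For $t\le0$, the mean of the last $\lceil(\tau_r/\tau)^{1/2}\rceil$ values of $z$ before $t$ converges to $X_t$ in mean square. The claim therefore holds for bounded Lipschitz functions of finitely many $X_t$. These functions are dense and $\mathsf E_0$ is a contraction, so it holds in general.

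Taking $Y=\tilde\chi$ and using Eq.~\eqref{virial}, we obtain
\be
\frac{W^*}{\tau}=\frac{\kappa(1-a^2)}{2\tau}\av{\mu_0^{*2}}\ \to\ \frac{\kappa^2}{\gamma}\av{\tilde\chi^2}=\frac{\kB T}{\tau_r}+\frac{\av{\tilde\eta^2}}{4\gamma}.
\ee

For the AOUP, $\tilde\eta$ is the Kalman-Bucy estimate of $\eta$ from the signal $\eta+\xi$ \cite{kailath}. Its stationary error variance $E$ is the positive root of
\be
\frac{E^2}{2\gamma\kB T}+\frac{2E}{\tau_c}=\frac{2A^2}{\tau_c},
\ee
namely $E=(2\gamma\kB T/\tau_c)(\sqrt{T_e/T}-1)$. Hence $\av{\tilde\eta^2}=A^2-E=\gamma\kB(\sqrt{T_e}-\sqrt T)^2/\tau_c$, which proves Eq.~\eqref{Plin}.

\end{document}
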